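\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{indentfirst}
\usepackage[a4paper,top=2.54cm,bottom=2.0cm,left=3.0cm,right=3.0cm]{geometry}
\usepackage[round,comma]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\def\P{{\mathbb P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\st}{\mathcal{S}}
\newcommand{\pcons}{\mathcal{C}^+}
\newcommand{\ncons}{\mathcal{C}^-}
\newcommand{\ladder}{\mathcal{L}}
\newcommand{\pladder}{\mathcal{L}^+}
\newcommand{\nladder}{\mathcal{L}^-}
\newcommand{\one}{\mathbf{1}}

\title{\textbf{\Large The Exact Lifetime of a Consensus\\ in a Highly Polarized Social Network}}
\author{Claude}
\date{Autonomous unpublished manuscript}

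\begin{document}
\maketitle

\begin{abstract}
In the social network model of Galves and Laxa, $N$ actors express opinions at rates that depend exponentially on their social pressures, through a polarization coefficient $\beta$. For large $\beta$ a consensus is metastable, and its mean lifetime was known to be at least of order $e^{\beta}$. We prove that, for every $N\geq 3$, the mean lifetime is asymptotic to a positive rational constant times $e^{\beta\kappa_N}$, where $\kappa_N=\lfloor (5N^2-14N+21)/16\rfloor$. We also obtain the optimal uniform rate of convergence of the normalized lifetime to the exponential law, and the exact rate at which the invariant measure concentrates.
\end{abstract}

\section{Introduction}

A strongly polarized group can hold the same opinion for a long time and then abruptly adopt the opposite one. How long does this take, and how does the answer depend on the size of the group?

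We answer this question for the model of \cite{gl}, which works as follows.
\begin{enumerate}
\item Each of $N$ actors carries an integer, its social pressure, and from time to time expresses a favorable $(+1)$ or a contrary $(-1)$ opinion.
\item The pressure of the speaker returns to $0$, and the opinion is added to the pressure of everybody else.
\item An actor with pressure $x$ expresses the opinion $o$ at rate $e^{\beta o x}$, where $\beta$ is the polarization coefficient.
\end{enumerate}

Because of the reset, this is a system of point processes with memory of variable length, like the neuronal models of \cite{glmodel} and \cite{demasi}. \cite{gl} showed that, as $\beta\to+\infty$, a consensus forms almost immediately and is metastable in the sense of \cite{cassandro}: the time needed to reverse it, divided by its mean, converges to an exponential law. For the mean itself they gave a lower bound of order $e^{\beta}$ (their Proposition 9 and Remark 20).

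\cite{pl} extended the metastability theorem to any finite number of opinions and made it quantitative. Their Theorem 3 bounds the distance to the exponential law by $C_1\beta^3e^{-C_2\beta}$ with $C_2\in(0,1/2)$, but does not give the order of the mean. In another direction, \cite{ll} studied a mean-field limit as $N\to\infty$. To our knowledge the time scale of the reversal has not been identified before.

Our results can be summarized as follows. Every sequence of expressed opinions has an integer cost, which measures how unlikely it is when $\beta$ is large. Theorem \ref{barrier} computes the least cost of reversing a fully formed consensus. It is the integer nearest to $(N+1)(5N-3)/16$.

The obvious way to reverse a consensus is an uninterrupted run of contrary opinions, each from an actor with the smallest pressure. This costs $\lfloor N^2/3\rfloor$ and is not optimal when $N\geq 9$. It is cheaper to begin with about $N/8$ contrary opinions from actors with positive pressure, let the network relax for a while, and start the run only then.

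Theorem \ref{metastable} is the main result. It gives the mean lifetime of a consensus up to a factor $1+O(e^{-\beta})$, and shows that the distance to the exponential law is $O(e^{-\beta})$. In particular the known lower bound $e^{\beta}$ has the right order only for $N=3$: the true exponent grows like $5N^2/16$. Theorem \ref{invariant} gives the exact rate at which the invariant measure concentrates on the ladder lists defined below.

Assigning costs to paths goes back to \cite{fw}; see also \cite{ov}. Cutting the trajectory at its returns to the metastable set is standard, also without reversibility \citep{fmns}. We obtain the exponential law by comparing a distribution with its equilibrium transform, an idea from the study of geometric sums \citep{brown,pr}. The new part of the work is the solution of the minimization problem in Theorem \ref{barrier}.

Section \ref{sec:model} contains the definitions and the statements, and Section \ref{sec:aux} collects some auxiliary estimates. Theorems \ref{barrier}, \ref{metastable} and \ref{invariant} are proved in Sections \ref{sec:barrier}, \ref{sec:meta} and \ref{sec:inv}.

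\section{Definitions, notation and main results}\label{sec:model}

Fix $N\geq 3$ and put $\A=\{1,\dots,N\}$. The state space $\st$ consists of the lists $u\in\Z^{\A}$ with at least one null entry. For $a\in\A$ and $o\in\{-1,+1\}$, define
$$
\pi^{a,o}(u)(a):=0,\qquad \pi^{a,o}(u)(b):=u(b)+o\quad\text{for } b\neq a .
$$
For $\beta\geq0$, let $(U^{\beta,u}_t)_{t\geq0}$ be the Markov jump process started at $u$ with generator
$$
\mathcal{G}F(u):=\sum_{a\in\A}\ \sum_{o=\pm1}e^{\beta o u(a)}\left[F(\pi^{a,o}(u))-F(u)\right].
$$
By Theorem 1 of \cite{gl} and its proof, this process does not explode and is ergodic. Its invariant probability measure is denoted $\mu^\beta$.

The positive consensus lists and the positive ladder lists are
$$
\pcons:=\{u\in\st: u\neq\vec0,\ u(a)\geq0\text{ for all }a\},\qquad
\pladder:=\{u\in\st:\{u(a):a\in\A\}=\{0,\dots,N-1\}\}.
$$
Put $\ncons:=-\pcons$, $\nladder:=-\pladder$ and $\ladder:=\pladder\cup\nladder$. The lifetime of a positive consensus $v$ is
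$$
R^{\beta,v}(\ncons):=\inf\{t>0:U_t^{\beta,v}\in\ncons\}.
$$

Write $\|u\|:=\max_a|u(a)|$. A \emph{step} is a pair $(a,o)$. It is \emph{favorable} if $o=+1$ and \emph{contrary} if $o=-1$. Its \emph{cost} at the list $u$ is the non-negative integer
$$
\|u\|-o\,u(a).
$$
A step of cost $0$ is \emph{free}, and $m(u)\geq1$ denotes the number of free steps at $u$.

A \emph{path} $\gamma$ of length $n=n(\gamma)$ is an initial list $u_0$ together with steps $(a_1,o_1),\dots,(a_n,o_n)$. It visits the lists $u_j:=\pi^{a_j,o_j}(u_{j-1})$. Its cost $c(\gamma)$ is the sum of the costs of its steps, and its weight is
$$
w(\gamma):=\prod_{j=0}^{n-1}\frac1{m(u_j)} .
$$

\begin{theorem}\label{barrier}
For any $N\geq3$, the minimal cost of a path from $\pladder$ to $\ncons$ is
$$
V_N:=\left\lfloor\frac{5N^2+2N+5}{16}\right\rfloor .
$$
\end{theorem}

Fix $l\in\pladder$. Let $\Gamma_N$ be the set of paths of cost $V_N$ that start at $l$, end in $\ncons$, and do not visit $\pladder\cup\ncons$ in between. We will see that $\Gamma_N$ is finite and non-empty. Define
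$$
W_N:=\sum_{\gamma\in\Gamma_N}w(\gamma),\qquad
\kappa_N:=V_N-(N-1)=\left\lfloor\frac{5N^2-14N+21}{16}\right\rfloor .
$$
So $W_N$ is a positive rational number, and by symmetry it does not depend on $l$. For $N=3,4,\dots,10$, the exponent $\kappa_N$ equals $1,2,4,7,10,14,18,23$.

\begin{theorem}\label{metastable}
For any $N\geq3$ there exist $C=C(N)$ and $\beta_0=\beta_0(N)$ such that the following holds for all $\beta\geq\beta_0$ and all $v\in\pcons$.
\begin{enumerate}
\item The mean lifetime satisfies
$$
\left|W_N\,e^{-\beta\kappa_N}\,\E[R^{\beta,v}(\ncons)]-1\right|\leq Ce^{-\beta}.
$$
\item The normalized lifetime satisfies
$$
\sup_{t\geq0}\left|\P\left(\frac{R^{\beta,v}(\ncons)}{\E[R^{\beta,v}(\ncons)]}>t\right)-e^{-t}\right|\leq Ce^{-\beta}.
$$
If $v\in\pladder$, the right-hand side can be replaced by $Ce^{-\beta\kappa_N}$.
\end{enumerate}
\end{theorem}

As a bound valid for all $v\in\pcons$, the order $e^{-\beta}$ in Part 2 cannot be improved; see Remark \ref{rem:optimal}.

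Part 1 of Theorem 2 of \cite{gl} states that $\mu^\beta(\st\setminus\ladder)\leq Ce^{-\beta}$. Our last theorem gives the exact behavior.

\begin{theorem}\label{invariant}
For any $N\geq3$ there exists a rational number $b_N>0$ such that, as $\beta\to+\infty$,
$$
\mu^\beta(\st\setminus\ladder)=\big(b_N+O(e^{-\beta})\big)\,e^{-\beta\min\{2,N-2\}}.
$$
For $N\geq5$ we have $b_N=1$.
\end{theorem}

\section{Auxiliary notation and results}\label{sec:aux}

This section bounds sums over paths and introduces a geometric description of the dynamics. From now on, $C$ and the constants in $O(\cdot)$ depend only on $N$, and $\beta$ is taken large enough, depending only on $N$.

\vspace{0.2cm}
\noindent\textbf{Extra notation}
\begin{itemize}
\item We write $x^+:=\max\{x,0\}$ and $x^-:=\max\{-x,0\}$.
\item The jump times of the process are $T_1<T_2<\cdots$, and $\lambda_\beta(u):=\sum_{a,o}e^{\beta ou(a)}$ is the jump rate at $u$.
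\item $P_\beta(\gamma)$ is the probability that the process started at $u_0$ begins with the steps of $\gamma$.
\item A path of length $n\geq1$ is \emph{direct} if $u_j\notin\ladder$ for $1\leq j<n$.
\end{itemize}

Since costs are integers,
\begin{equation}\label{eq:rate}
m(u)\leq e^{-\beta\|u\|}\lambda_\beta(u)\leq m(u)+2Ne^{-\beta}.
\end{equation}
Therefore
\begin{equation}\label{eq:prob}
P_\beta(\gamma)\leq e^{-\beta c(\gamma)},\qquad
P_\beta(\gamma)=w(\gamma)e^{-\beta c(\gamma)}\big(1+O(e^{-\beta})\big),
\end{equation}
where the second estimate is uniform over paths whose length is bounded in terms of $N$.

We use the following result, which is Part 2 of Proposition 5 of \cite{gl}, restated in our terminology.

\begin{proposition}[\citealp{gl}]\label{prop:gl}
Starting from any list in $\st$, any $3(N-1)$ consecutive free steps end in $\ladder$.
\end{proposition}

\begin{lemma}\label{lem:sum}
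For each $u\in\st$ there are finitely many direct paths from $u$ with a given cost. Moreover, for each integer $r\geq0$ there exists $C_r=C_r(N)$ such that, for all $u\in\st$,
$$
\sum_{\gamma\text{ direct, }u_0=u}n(\gamma)\,e^{-\beta\max\{c(\gamma),r\}}\leq C_re^{-\beta r}.
$$
\end{lemma}

\begin{proof}
A direct path of cost $c$ has at most $c$ steps that are not free. By Proposition \ref{prop:gl}, its first $n-1$ steps contain no run of $3(N-1)$ free steps. Hence $n\leq 3N(c+1)$, and there are at most $\Lambda^{c+1}$ such paths from $u$, where $\Lambda:=(4N)^{3N}$. The sum is thus bounded by $\sum_{c\geq0}3N(c+1)\Lambda^{c+1}e^{-\beta\max\{c,r\}}$, which is at most $C_re^{-\beta r}$ when $e^\beta\geq2\Lambda$.
\end{proof}

Now consider a path starting in $\pladder$. We call $X_n:=o_1+\dots+o_n$ the \emph{walk}, with $X_0=0$, and we call $X_n-u_n(a)$ the \emph{position} of actor $a$ at time $n$. Initially the positions are $0,-1,\dots,-(N-1)$. At each step the walk moves by one unit, the speaker jumps to the new level of the walk, and the other actors stay where they are. In particular, no position exceeds the running maximum of the walk.

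Number the contrary steps $t=1,2,\dots$. Just before the $t$-th contrary step, let
\begin{itemize}
\item $S_t$ be the level of the walk,
\item $x_t$ be the position of the actor who is about to speak,
\item $B_t$ be the lowest position of an actor.
\end{itemize}
The speaker has pressure $S_t-x_t$ and the largest pressure is $S_t-B_t$. So the cost of this step is at least
\begin{equation}\label{eq:stepcost}
(S_t-B_t)+(S_t-x_t).
\end{equation}
For $y\in\Z$, put
$$
h_t(y):=\one\{y\leq S_t\}+\one\{y\leq S_t-1\}-\one\{y\leq x_t\}.
$$

\begin{lemma}\label{lem:count}
If exactly $K$ of the first $n$ steps are contrary, then for any $y\in\Z$,
$$
\#\{a\in\A:X_n-u_n(a)\geq y\}\leq(X_n-y+1)^++\sum_{t=1}^Kh_t(y).
$$
\end{lemma}

\begin{proof}
The inequality holds for $n=0$. A favorable step from level $s$ increases the right-hand side by $\one\{y\leq s+1\}$ and the left-hand side by at most this amount. The $t$-th contrary step changes both sides by $\one\{y\leq S_t-1\}-\one\{y\leq x_t\}$.
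\end{proof}

The next lemma will control the time spent outside $\ladder$.

\begin{lemma}\label{lem:height}
Let $\gamma$ be a path of length $n\geq1$ from $\pladder$ with $u_j\notin\ladder$ for $1\leq j\leq n$.
\begin{enumerate}
\item If all its steps are favorable, then $c(\gamma)+\|u_n\|\geq N+1$. Equality holds if and only if $n=1$ and the speaker has pressure $N-2$.
\item Otherwise, $c(\gamma)+\|u_n\|\geq2N-3$.
\end{enumerate}
\end{lemma}

\begin{proof}
As long as all steps are favorable, the pressures remain distinct and non-negative. So in Part 1 we have $\|u_n\|\geq N$, since $u_n\notin\ladder$. Also $c(\gamma)\geq1$, since the free step maps $\pladder$ into itself. If $c(\gamma)=1$, the first speaker has pressure $N-2$ and $u_1$ has entries $0,1,\dots,N-2,N$. The free step at $u_1$ leads to $\pladder$, so $n=1$.

For Part 2, let $j\geq0$ be the pressure of the first contrary speaker. That step costs at least $N-1+j$. Consider the lists after this step and before the second contrary step, if there is one. Their pressures are at least $-\one\{j\geq1\}$. Since $h_1\leq1+\one\{j\geq2\}$, Lemma \ref{lem:count} at the lowest position shows that their largest pressure is at least $N-2-\one\{j\geq2\}$. If there is no second contrary step, this bounds $\|u_n\|$ from below. If there is one, it costs at least $N-2-\one\{j\geq2\}-\one\{j\geq1\}$. In both cases the total is at least $2N-3$.
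\end{proof}

\section{Proof of Theorem \ref{barrier}}\label{sec:barrier}

Put
$$
V^*:=\frac{(N+1)(5N-3)}{16},\qquad\text{so that}\qquad V_N=\left\lfloor V^*+\tfrac12\right\rfloor .
$$
Costs are integers. It is therefore enough to exhibit a path of cost at most $V^*+1/2$, and to show that every path costs more than $V^*-1/2$. We begin with the construction.

\begin{proposition}\label{prop:upper}
There is a path from $\pladder$ to $\ncons$ of cost at most $V^*+1/3$.
\end{proposition}

\begin{proof}
Among the integers with the parity of $N$, let $L$ be one that is nearest to $3(N+1)/4$. Then $3\leq L\leq N$ and $|L-3(N+1)/4|\leq1$. Put $p:=(N-L)/2$. We describe a list by its entries, writing $x^{[j]}$ for $j$ copies of $x$. The path has three stages.

The first stage consists of $p$ rounds. Round $j$ starts from
$$
0^{[j]},\ 1^{[j]},\ j+1,\ j+2,\dots,N-j,
$$
which is a ladder list for $j=1$. The actor with pressure $j+1$ expresses $-1$, at cost $(N-j)+(j+1)=N+1$. This gives $(-1)^{[j]},0^{[j+1]},j+1,\dots,N-j-1$. The actor with the largest pressure then expresses $+1$ for free, which gives the list displayed above with $j+1$ in place of $j$.

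In the second stage, the $L-2$ actors with pressures $p+2,\dots,N-p-1$ express $+1$, in decreasing order of pressure. These steps are free and lead to
$$
0,\ 1,\dots,L-3,\ (L-2)^{[p+1]},\ (L-1)^{[p+1]} .
$$

In the third stage an actor with the smallest pressure expresses $-1$, and this is done $L-1$ times. Measure positions from the lowest one, so that the levels $0,\dots,L-1$ are occupied and the walk is at $L-1$. The successive speakers arrive at $L-2,L-3,\dots,0$, and they leave from $L-1,L-2,L-2,L-3,L-3,\dots$. Thus, after $j$ of these steps, the largest pressure is $L-1-j$ and the smallest is $-\lfloor j/2\rfloor$. The final list belongs to $\ncons$, and the cost of this stage is
$$
\sum_{j\geq0}\big(L-1-\lfloor3j/2\rfloor\big)^+=\lfloor L^2/3\rfloor .
$$
This identity holds for $L=0,1,2$, and both sides increase by $2L-3$ in passing from $L-3$ to $L$.

The total cost is at most
$$
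\frac{(N-L)(N+1)}2+\frac{L^2}3=V^*+\frac13\left(L-\frac{3(N+1)}4\right)^2\leq V^*+\frac13 . \qedhere
$$
\end{proof}

We turn to the lower bound. The plan is to keep only the first $K$ contrary steps of a path and to express a lower bound for their cost through two counting functions (Lemma \ref{lem:profile}). We then reduce this bound to a quadratic polynomial in $K$ and one further parameter (Proposition \ref{prop:key}). Finally we choose $K$.

Fix a path $\gamma$ from $\pladder$ to $\ncons$ and stop it at the first time when no pressure is positive. Let $\bar K$ be the number of contrary steps of the stopped path. Before the stopping time the walk is strictly above the lowest position, so no step can decrease the lowest position. Hence
\begin{equation}\label{eq:mono}
B_t\leq B_s\leq\min\{x_s,S_s-1\}\qquad\text{for }1\leq t\leq s\leq\bar K .
\end{equation}

Fix $K\in\{1,\dots,\bar K\}$. For $y\in\Z$, define
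$$
g(y):=\#\{t\leq K:x_t<y\},\qquad\zeta(y):=\#\{t\leq K:S_t<y\},
$$
$$
d(y):=g(y)-\zeta(y),\qquad f(y):=g(y)-\zeta(y)-\zeta(y+1).
$$
Directly from these definitions,
\begin{equation}\label{eq:ident}
\sum_{t=1}^Kh_t(y)=K+f(y),\qquad\sum_{y\in\Z}d(y)=\sum_{t=1}^K(S_t-x_t),\qquad f\leq d\leq g .
\end{equation}
The function $f$ vanishes far to the left, so
$$
\delta=\delta_K:=\max_{y}f(y)\in\{0,\dots,K\}.
$$
For the path of Proposition \ref{prop:upper} and $K\geq p$, the parameter $\delta$ is the number $p$ of rounds in the first stage.

\begin{lemma}\label{lem:profile}
The following holds for any $y\in\Z$ and any $t\leq K$.
\begin{enumerate}
\item $f(y+1)\leq f(y)+1$.
\item $f(y)\geq-K$.
\item If $d(y)<0$, then $\zeta(y+1)>\zeta(y)$.
\item $S_t-B_t\geq N-t-f(B_t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 is the inequality
$$
\#\{t\leq K:x_t=y\}\leq\#\{t\leq K:S_t=y+1\}+\#\{t\leq K:S_t=y\}+1 .
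$$
Each departure of an actor from $y$ uses a different earlier arrival at $y$, where the initial placement counts as an arrival. The arrivals by a contrary step are counted by the first term on the right. Between two of the other arrivals the walk must step from $y$ to $y-1$, so these are counted by the remaining terms.

For Part 2, we must show that $\sum_{s\leq K}h_s(y)\geq0$. Suppose that some term is negative, and let $t$ be the last index of such a term. Then $S_t<y$. Lemma \ref{lem:count}, applied just after the $t$-th contrary step, gives $\sum_{s\leq t}h_s(y)\geq0$. The remaining terms are non-negative.

For Part 3, if $d(y)<0$ then $S_t<y\leq x_t$ for some $t\leq K$. So the walk has been at or above $y$ and is later below $y$. Hence $S_s=y$ for some $s<t$.

For Part 4, Lemma \ref{lem:count} with $y=B_t$ gives $N\leq S_t-B_t+1+\sum_{s<t}h_s(B_t)$. By \eqref{eq:mono}, $h_s(B_t)=1$ for $t\leq s\leq K$. By \eqref{eq:ident}, it follows that $\sum_{s<t}h_s(B_t)=f(B_t)+t-1$.
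\end{proof}

All steps have non-negative cost. Thus \eqref{eq:stepcost}, \eqref{eq:ident} and Part 4 of Lemma \ref{lem:profile} give
\begin{equation}\label{eq:costD}
c(\gamma)\geq KN-\binom{K+1}2+D,\qquad\text{where}\quad D:=\sum_{y\in\Z}d(y)-\sum_{t=1}^Kf(B_t).
\end{equation}

For integers $q\geq0$, put
$$
\theta(q):=\left\lfloor\frac{(q-1)^2}4\right\rfloor=\sum_{j=0}^{q-1}\min\{j,q-1-j\}=\sum_{j=0}^{q-1}\left\lfloor\frac j2\right\rfloor .
$$
The last expression shows that $\theta$ is non-decreasing and that $\theta(q+q')\geq\theta(q)+\theta(q')$.

\begin{proposition}\label{prop:key}
Let $\varepsilon:=\sum_{i=2}^{\delta}(i+K+\delta-N)^+$. Then
$$
D\geq\delta+\binom{\delta+1}2-\delta(K-\delta)-\theta(K-\delta)-\varepsilon .
$$
\end{proposition}

\begin{proof}
We split the sum of $d$ at a level $b$ and estimate the two parts, and then the sum of $f(B_t)$.

\medskip\noindent\emph{The levels above $b$.} For any $b\in\Z$, put
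$$
q:=K-g(b),\qquad\eta_i:=\big(g(b)-\zeta(b+i)\big)^+\quad\text{for }i\geq1 .
$$
Since $g$ is non-decreasing, $d(b+i)^+\geq\eta_i$. Now suppose that $y>b$ and $d(y)<0$, and let $j:=\zeta(y)-g(b)$. Then $-d(y)\leq j$. By Parts 2 and 3 of Lemma \ref{lem:profile}, we also have
$$
-d(y)=-f(y)-\zeta(y+1)\leq K-\zeta(y)-1=q-1-j .
$$
By Part 3, different levels $y$ of this kind give different values of $j$. Therefore
\begin{equation}\label{eq:above}
\sum_{y>b}d(y)\geq\sum_{i\geq1}\eta_i-\theta(q).
\end{equation}

If $\delta=0$, take $b$ below all the $x_t$ and $S_t$. Then $q=K$ and $f\leq0$, so \eqref{eq:above} gives $D\geq-\theta(K)$, as required. Assume from now on that $\delta\geq1$, and define
$$
y_j:=\min\{y:f(y)\geq j\}\quad\text{for }1\leq j\leq\delta,\qquad b:=y_\delta .
$$
By Part 1 of Lemma \ref{lem:profile}, $f(y_j)=j$ and the function $y-f(y)$ is non-decreasing. In particular,
$$
r_j:=(b-\delta)-(y_j-j)\geq0 .
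$$
Put also
$$
z:=\zeta(b),\qquad Z:=\zeta(b)+\zeta(b+1)\geq2z,\qquad k:=\min\{z,\delta\}.
$$
Since $f(b)=\delta$, we have $g(b)=\delta+Z$. Hence
\begin{equation}\label{eq:rel}
K=q+\delta+Z,\qquad\eta_1=\delta+z .
\end{equation}

\medskip\noindent\emph{The levels up to $b$.} Suppose that $y\leq b$ and $d(y)<0$. Then $y<b$, because $d(b)\geq\delta$, and $-d(y)\leq\zeta(y)$. By Part 3 of Lemma \ref{lem:profile}, the values $\zeta(y)$ at these levels are distinct elements of $\{0,\dots,z-1\}$. Thus $\sum_{y\leq b}d(y)^-\leq\binom z2$.

For the positive part, write $\sum_{y\leq b}d(y)^+=\sum_{s\geq1}n_s$, where $n_s:=\#\{y\leq b:d(y)\geq s\}$. We have two bounds on $n_s$. First, $d(y)\geq f(y)\geq\delta-(b-y)$ for $y\leq b$, so
$$
n_s\geq\delta-s+1\qquad\text{for }1\leq s\leq\delta .
$$
Second, for $y_j\leq y\leq b$ we have $d(y)\geq g(y_j)-z\geq j-z$, so
$$
n_{j-z}\geq b-y_j+1=r_j+\delta-j+1\qquad\text{for }z<j\leq\delta .
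$$
Use the second bound for $s\leq\delta-k$ and the first for $\delta-k<s\leq\delta$. This gives
\begin{equation}\label{eq:below}
\sum_{y\leq b}d(y)\geq\sum_{j=k+1}^\delta r_j+\binom{\delta-k+1}2+\binom{k+1}2-\binom z2 .
\end{equation}

\medskip\noindent\emph{The lowest positions.} Let $Q_j:=\#\{t\leq K:B_t\geq y_j\}$. Since $f(B_t)\geq j$ implies $B_t\geq y_j$,
$$
\sum_{t=1}^Kf(B_t)\leq\sum_{j=1}^\delta Q_j .
$$
Since $x_t\geq B_t$, we have $Q_j\leq K-g(y_j)$. Consequently
\begin{equation}\label{eq:Q1}
Q_j\leq K-j\quad\text{for }1\leq j\leq\delta,\qquad Q_\delta\leq q .
\end{equation}

A second bound comes from the fact that the walk is high whenever $B_t$ is high. If $B_t\geq y_j$, then Parts 4 and 1 of Lemma \ref{lem:profile} give
$$
S_t\geq N-t+B_t-f(B_t)\geq N-t+y_j-j=b+N-\delta-r_j-t .
$$
Fix $i\geq1$. Among the $Q_j$ indices $t$ under consideration, those with $S_t<b+i$ satisfy $N-\delta-r_j-i<t\leq K$. There are at most $r_j+(i+K+\delta-N)^+$ of them. The others number at most $K-\zeta(b+i)\leq q+\eta_i$. Therefore
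\begin{equation}\label{eq:Q2}
Q_j\leq q+r_j+\eta_i+(i+K+\delta-N)^+\qquad\text{for any }i\geq1 .
\end{equation}

Apply the first bound of \eqref{eq:Q1} for $j\leq k$. Apply \eqref{eq:Q2} with $i=\delta-j+1$ for $k<j<\delta$. If $k<\delta$, apply $Q_\delta\leq q$ to the last term. We obtain
\begin{equation}\label{eq:bottom}
\sum_{t=1}^Kf(B_t)\leq kK-\binom{k+1}2+(\delta-k)q+\sum_{j=k+1}^\delta r_j+\sum_{i\geq2}\eta_i+\varepsilon .
\end{equation}

\medskip\noindent\emph{Conclusion.} Add \eqref{eq:above} and \eqref{eq:below}, and subtract \eqref{eq:bottom}. The terms $r_j$, and the terms $\eta_i$ with $i\geq2$, cancel. By \eqref{eq:rel},
$$
D\geq\delta+z-\theta(q)+\binom{\delta-k+1}2+k(k+1)-\binom z2-kK-(\delta-k)q-\varepsilon .
$$
Substitute $K=q+\delta+Z$ and $\binom{\delta-k+1}2=\binom{\delta+1}2-k\delta+\binom k2$. The right-hand side then exceeds the bound in the statement by exactly
$$
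(\delta-k)(Z-2k)+z+\left[\theta(q+Z)-\theta(q)-\binom z2-\binom k2\right].
$$
The first term is non-negative because $k\leq\delta$ and $2k\leq2z\leq Z$. The bracket is non-negative because $\theta(q+Z)-\theta(q)\geq\theta(2z)=2\binom z2$ and $k\leq z$.
\end{proof}

It remains to choose $K$.

\begin{proof}[Proof of Theorem \ref{barrier}]
By Proposition \ref{prop:upper}, we only have to show that $c(\gamma)>V^*-1/2$. Define
$$
\alpha=\alpha_K:=6K+10\delta_K-5N+3,\qquad\alpha':=N+1-2K+2\delta_K .
$$
Combining \eqref{eq:costD}, Proposition \ref{prop:key} and $\theta(q)\leq(q-1)^2/4$, we get for every $1\leq K\leq\bar K$,
\begin{equation}\label{eq:final}
c(\gamma)\geq KN-\frac{3K^2}4-\frac{K\delta}2+\frac{5\delta^2}4+\delta-\frac14-\varepsilon
=V^*-\frac14+\frac{\alpha\alpha'}{16}-\varepsilon .
\end{equation}

At the end of the stopped path, no actor is below the walk. Lemma \ref{lem:count} at the level of the walk then shows that $\bar K\geq1$ and that $N\leq1+\bar K+\delta_{\bar K}$. Hence $\alpha_{\bar K}\geq N-3\geq0$.

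Put $K^*:=(5N+1)/8$, and let $K$ be the smallest positive integer such that
$$
\alpha_K\geq0\qquad\text{or}\qquad K\geq K^*-\tfrac12 .
$$
Then $K\leq\bar K$ and $K<K^*+1/2$. With the convention $\delta_0=0$, we have $\alpha_{K-1}\leq-1$. Since $h_K\leq2$, we also have $\delta_K\leq\delta_{K-1}+1$. It follows that $\alpha\leq15$.

Suppose first that $\varepsilon=0$. We use the identity
$$
5\alpha\alpha'=\alpha\big(\alpha+16(K^*-K)\big).
$$
If $K<K^*-1/2$, then $\alpha\geq0$ and this product is non-negative. Otherwise $|K^*-K|\leq1/2$, and the product is at least $-64(K^*-K)^2\geq-16$. In both cases \eqref{eq:final} gives $c(\gamma)\geq V^*-1/4-1/5$.

Suppose now that $\varepsilon>0$. Then $K\geq\delta\geq2$, the integer $M:=K+2\delta-N$ is positive, and $\varepsilon\leq M(M+1)/2$. In terms of $M$,
$$
\alpha=5M+K+3,\qquad\alpha'=4\delta-K-M+1 .
$$
The bound $\alpha\leq15$ leaves two possibilities.
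\begin{itemize}
\item $M=1$ and $K\leq7$. Then $\alpha\alpha'\geq(8+K)(8-K)\geq15$ and $\varepsilon\leq1$, so $c(\gamma)\geq V^*-5/16$.
\item $M=2$ and $K=\delta=2$. Then $\alpha\alpha'=75$ and $\varepsilon\leq3$, so $c(\gamma)>V^*$.
\end{itemize}
In every case $c(\gamma)>V^*-1/2$.
\end{proof}

\section{Proof of Theorem \ref{metastable}}\label{sec:meta}

We cut the trajectory at its visits to $H:=\pladder\cup\ncons$. Theorem \ref{barrier} gives the probability that a piece ends in $\ncons$, and Lemma \ref{lem:height} gives the mean duration of a piece.

For the process started at $u$, let
$$
\rho:=\inf\{n\geq1:U^{\beta,u}_{T_n}\in H\},\qquad Y:=T_\rho-T_1 .
$$
Each step is free with conditional probability at least $1/(2N)$, and $\ladder\subset H$. So $\rho<\infty$ almost surely, by Proposition \ref{prop:gl}. Summing the mean holding times gives
\begin{equation}\label{eq:Y}
\E[Y]=\sum_\gamma\frac{P_\beta(\gamma)}{\lambda_\beta(u_n)}\leq\sum_\gamma e^{-\beta(c(\gamma)+\|u_n\|)},
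\end{equation}
where the sums run over the paths from $u$ of length $n\geq1$ with $u_1,\dots,u_n\notin H$. These paths are direct. Since $\lambda_\beta\geq1$, Lemma \ref{lem:sum} with $r=0$ shows that $\E[T_\rho]\leq C$, uniformly in $u$.

For $u\notin\ncons$, let $\sigma_u$ be the hitting time of $H$, with $\sigma_u=0$ if $u\in\pladder$. Let $\varphi(u)$ be the probability that the process is in $\ncons$ at time $\sigma_u$. By symmetry, the law of $R^{\beta,l}(\ncons)$ is the same for all $l\in\pladder$. We write $R$ for this random variable and $\bar R$ for its mean. The strong Markov property gives
\begin{equation}\label{eq:psi}
\E[R^{\beta,u}(\ncons)]=\E[\sigma_u]+(1-\varphi(u))\bar R,\qquad\text{with }\E[\sigma_u]\leq C .
\end{equation}
A free step maps $\pcons$ into itself, and by \eqref{eq:rate} a step fails to be free with probability at most $2Ne^{-\beta}$. So Proposition \ref{prop:gl} implies that
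\begin{equation}\label{eq:phi}
\sup_{v\in\pcons}\varphi(v)\leq6N^2e^{-\beta}.
\end{equation}

\begin{proof}[Proof of Part 1]
Start the process at $l\in\pladder$. Call its trajectory up to time $T_\rho$ a \emph{cycle}, and call the cycle \emph{successful} if it ends in $\ncons$. Let $p_\beta$ be the probability of success.

Take a path of cost $V_N$ from $\pladder$ to $\ncons$. Keep the part between its first visit to $\ncons$ and its last previous visit to $\pladder$, and relabel the actors. By Theorem \ref{barrier}, this is an element of $\Gamma_N$. So $\Gamma_N$ is non-empty, and it is finite by Lemma \ref{lem:sum}. All other successful paths cost at least $V_N+1$. By \eqref{eq:prob} and Lemma \ref{lem:sum} with $r=V_N+1$,
\begin{equation}\label{eq:p}
p_\beta=W_Ne^{-\beta V_N}\big(1+O(e^{-\beta})\big).
\end{equation}

By Lemma \ref{lem:height}, each path in \eqref{eq:Y} satisfies $c(\gamma)+\|u_n\|\geq\max\{c(\gamma),N\}$. So $\E[Y]=O(e^{-\beta N})$ by Lemma \ref{lem:sum}. Together with \eqref{eq:rate}, this gives
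$$
\E[T_\rho]=\frac1{\lambda_\beta(l)}+\E[Y]=e^{-\beta(N-1)}\big(1+O(e^{-\beta})\big).
$$

By symmetry, the durations and outcomes of the successive cycles form an i.i.d.\ sequence, and $R$ is the total duration up to the first success. Wald's identity yields
\begin{equation}\label{eq:mean}
\bar R=\frac{\E[T_\rho]}{p_\beta}=W_N^{-1}e^{\beta\kappa_N}\big(1+O(e^{-\beta})\big).
\end{equation}
Since $\kappa_N\geq1$, Part 1 follows from \eqref{eq:psi}, \eqref{eq:phi} and \eqref{eq:mean}.
\end{proof}

\begin{proof}[Proof of Part 2]
Again start at $l\in\pladder$, and define
$$
F(t):=\P(R>t),\qquad G(t):=\frac1{\bar R}\int_t^\infty F(s)\,ds=\frac{\E[(R-t)^+]}{\bar R}.
$$
By the Markov property at time $t$ and \eqref{eq:psi},
\begin{equation}\label{eq:FG}
|F(t)-G(t)|\leq\frac C{\bar R}+\E\big[\one\{R>t\}\varphi(U_t^{\beta,l})\big]=\frac C{\bar R}+\P(\tau\leq t<R),
\end{equation}
where $\tau$ is the time of the first jump of the successful cycle.

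In each cycle, the initial holding time is independent of the remaining duration and of the outcome. This has two consequences. First, $\tau$ has density
$$
s\mapsto\lambda_\beta(l)\,p_\beta\,\P(R>s,\ U^{\beta,l}_s\in\pladder)\leq\lambda_\beta(l)\,p_\beta .
$$
Second, $R-\tau$ is independent of $\tau$ and has the law of $Y$ conditioned on success. Hence
$$
\P(\tau\leq t<R)\leq\lambda_\beta(l)\,p_\beta\,\E[R-\tau]=\lambda_\beta(l)\,\E[Y\one\{\text{success}\}].
$$
Every holding time has mean at most $1$. So the last expectation is at most the sum of $n(\gamma)P_\beta(\gamma)$ over the successful paths, which is $O(e^{-\beta V_N})$ by Theorem \ref{barrier} and Lemma \ref{lem:sum}. Returning to \eqref{eq:FG}, we find that
$$
\Delta:=\sup_{t\geq0}|F(t)-G(t)|=O(e^{-\beta\kappa_N}).
$$

We have $G(0)=1$ and $G'=-F/\bar R$ almost everywhere. Therefore
$$
G(t)-e^{-t/\bar R}=\frac1{\bar R}\int_0^te^{-(t-s)/\bar R}\big(G(s)-F(s)\big)\,ds .
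$$
The right-hand side is at most $\Delta$ in absolute value, so $|F(t)-e^{-t/\bar R}|\leq2\Delta$ for all $t\geq0$. This proves the assertion for ladder lists.

Now let $v\in\pcons$. On the event that the process enters $H$ through $\pladder$, the lifetime is $\sigma_v$ plus an independent copy of $R$. Extend $F$ by $1$ on the negative half-line. Then $|F(t-s)-e^{-t/\bar R}|\leq2\Delta+s/\bar R$ for all $s,t\geq0$, and so
$$
\big|\P(R^{\beta,v}(\ncons)>t)-e^{-t/\bar R}\big|\leq\varphi(v)+2\Delta+\frac{\E[\sigma_v]}{\bar R}=O(e^{-\beta}).
$$
By Part 1, $\E[R^{\beta,v}(\ncons)]/\bar R=1+O(e^{-\beta})$. Since $\sup_{t\geq0}|e^{-xt}-e^{-t}|\leq|x-1|$ for $x\geq1/2$, the proof is complete.
\end{proof}

\begin{remark}\label{rem:optimal}
Let $v=(1,0,\dots,0)$. With probability at least $e^{-\beta}/(2N)$ the first step is $(2,-1)$, which leads to $\ncons$. This event is independent of $T_1$, whose mean is at most $e^{-\beta}$. Take $t=e^{-3\beta/2}$. By Part 1, for large $\beta$ the normalized lifetime is at most $t$ with probability at least $e^{-\beta}/(4N)$, whereas $1-e^{-t}\leq e^{-3\beta/2}$. So for this $v$ the distance in Part 2 is of order exactly $e^{-\beta}$.
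\end{remark}

\begin{remark}
For $N=3$ we have $V_3=3$, and $\Gamma_3$ contains three kinds of paths. Listing the entries in increasing order and writing the costs above the arrows, they are
\begin{gather*}
(0,1,2)\xrightarrow{2}(0,0,1)\xrightarrow{1}(-1,0,0),\qquad
(0,1,2)\xrightarrow{3}(-1,0,1)\xrightarrow{0}(-1,0,0),\\
(0,1,2)\xrightarrow{2}(0,0,1)\xrightarrow{0}(0,1,1)\xrightarrow{1}(0,0,0)\xrightarrow{0}(-1,-1,0).
\end{gather*}
Summed over the choices of speakers, their weights are $2$, $1/2$ and $1/4$. Hence $W_3=11/4$, and the mean lifetime is asymptotic to $\frac4{11}e^\beta$.
\end{remark}

\section{Proof of Theorem \ref{invariant}}\label{sec:inv}

We use the decomposition of Section \ref{sec:meta} with $\ladder$ in place of $H$.

\begin{proof}
Start at $l\in\pladder$, and define $\rho$ and $Y$ as before with $H=\ladder$. The dynamics is invariant under permutations of the actors and under $u\mapsto-u$. Hence the times spent inside and outside $\ladder$ in the successive cycles form an i.i.d.\ sequence. The ergodic theorem and the law of large numbers give
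\begin{equation}\label{eq:mu}
\mu^\beta(\st\setminus\ladder)=\frac{\lambda_\beta(l)\E[Y]}{1+\lambda_\beta(l)\E[Y]} .
\end{equation}

Formula \eqref{eq:Y} remains valid. By Lemma \ref{lem:height}, its paths satisfy
$$
c(\gamma)+\|u_n\|\geq s:=\min\{N+1,2N-3\}.
$$
Equality is attained. If $s=N+1$, take the one-step path in Part 1 of that lemma. If $s=2N-3$, take the one-step path in which the actor with pressure $0$ expresses $-1$.

By Lemma \ref{lem:sum}, finitely many paths attain equality, and all the others together contribute $O(e^{-\beta(s+1)})$. Let $b_N$ be the sum of $w(\gamma)/m(u_n)$ over the paths attaining equality. By \eqref{eq:rate} and \eqref{eq:prob},
$$
\lambda_\beta(l)\E[Y]=\big(b_N+O(e^{-\beta})\big)e^{-\beta(s-N+1)},\qquad s-N+1=\min\{2,N-2\}.
$$
Substituting in \eqref{eq:mu} gives the asymptotic formula. If $N\geq5$, then $N+1<2N-3$. Only the path in Part 1 of Lemma \ref{lem:height} attains equality, and it contributes $1$.
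\end{proof}

\section{Discussion}

Theorem \ref{metastable} shows that the stability of a consensus is very sensitive to the size of the network. With ten actors the mean lifetime is already of order $e^{23\beta}$. Theorem \ref{invariant} shows that small departures from the ladder lists behave differently: for every $N\geq4$ they occupy a fraction of time of order $e^{-2\beta}$.

The path of Proposition \ref{prop:upper} explains the constant $5/16$. Each round of its first stage costs $N+1$ and, once the network has relaxed, lowers the largest pressure by two. The final run from a list with largest pressure $L-1$ costs about $L^2/3$. The two marginal costs balance at $L\approx3N/4$. Omitting the first stage gives the cost $\lfloor N^2/3\rfloor$, which equals $V_N$ only for $N\leq8$.

Some questions remain open. The constant $W_N$ is given by a finite sum, for which we have no closed form. All our estimates are for fixed $N$ and do not cover a joint limit in $N$ and $\beta$. Finally, it would be natural to compute the analogue of $V_N$ for the network with a robot of \cite{gl} and for the model with several opinions of \cite{pl}.

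\end{document}
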